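\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{dfns}[thm]{Definitions}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A sharp gauge invariant uniqueness theorem]{A sharp gauge invariant
uniqueness theorem for labelled graph algebras and Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the gauge action in the gauge invariant uniqueness theorem can be
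replaced by one norm inequality on the linear span of the coefficient algebra
and the module. When the inequality holds only up to a constant, we find the
best possible lower bound for the representation on elements of bounded degree.
The results hold for all labelled spaces and all $C^*$-correspondences. As
applications we characterise the Cuntz-Krieger uniqueness property for
correspondences over separable $C^*$-algebras, and simplicity for arbitrary
Cuntz-Pimsner algebras.

\vspace{3mm} \noindent{\sc keywords:} labelled graph, Cuntz-Pimsner algebra,
gauge action, uniqueness theorem, simplicity.

\vspace{3mm} \noindent{\sc MSC (2020):} 46L05, 46L08, 46L55.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Our aim in this paper is to find how little gauge symmetry a
representation of a labelled graph algebra needs in order to be faithful, and how
far from faithful it can be when the symmetry is only approximate. The gauge
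invariant uniqueness theorem for these algebras was formulated by Bates and Pask
in \cite[Theorem 5.3]{bp}. The original statement needs correction (see
\cite{bpw}), and a version for all weakly left-resolving labelled spaces was
obtained by Bates, Carlsen and Pask \cite{bcp} from Katsura's theorem for
Cuntz-Pimsner algebras \cite[Theorem 6.4]{k1}. In each version one must produce a
circle action on the whole image of the representation, and the conclusion is
that the representation is faithful.

We improve Katsura's theorem, and with it the theorem for labelled spaces. Let
$\rho$ be a representation of the Cuntz-Pimsner algebra $\OO_X$ which is
injective on the coefficient algebra $A$. We prove that $\rho$ is faithful as
soon as
\[
\| \rho (a + \zeta \xi) \| \le \| \rho (a + \xi) \| \quad \text{for all } a \in A
\text{ and } \xi \in X ,
\]
where $\zeta \in \T$ is a single element of infinite order. Nothing is assumed
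about products of elements of $X$, or about matrix norms. If we know only that
$\cos \tau \, \| \rho (a + z \xi) \| \le \| \rho (a + \xi) \|$ for all $a$, $\xi$
and $z \in \T$, then
\[
\| \rho (x) \| \ge \cos (d \tau) \, \| x \|
\]
whenever the degrees occurring in $x$ lie in an interval of length $d$ and
$0 \le d \tau \le \pi / 2$. The constant $\cos (d\tau)$ cannot be improved for any
$d$ and $\tau$.

In section \ref{PI} we introduce periodic ideals of $A$, which take the place of
cycles without exits. In section \ref{IMC} we prove the structure theorem on which
the paper rests (Theorem \ref{structure}): every nonzero ideal which misses the
fixed point algebra meets the crossed product of some periodic ideal by an
imprimitivity bimodule. For graphs and Boolean dynamical systems, where $A$ is
commutative, results of this kind are due to Szyma\'nski \cite{sz} and Kang
\cite{kang}. Here $A$ and $X$ are arbitrary. The main new tool is Lemma
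\ref{contract}, which says that any branching of $X$, however slight, allows a
tensor to be compressed by the fixed factor $19/20$.

In section \ref{GIUT} we attach an angle $\delta (\rho)$ to a representation, and
show that the best lower bound for $\rho$ on $A + X$ is exactly
$\cos (\delta (\rho) / 2)$ (Theorem \ref{sharp}). The uniqueness theorem
described above (Theorem \ref{giut}) follows from this formula.

Section \ref{App} contains three applications. In section \ref{AppLS} we compute
$\delta (\rho)$ for an arbitrary labelled space in terms of its cycles. In section
\ref{AppCK} we give a necessary and sufficient condition for the Cuntz-Krieger
uniqueness property whenever $A$ is separable or of type I. The closest earlier
results are those of Carlsen, Kwa\'sniewski and Ortega \cite{cko}, whose
characterisation requires a liminal ideal of coefficients, and of Kwa\'sniewski
and Meyer \cite{km}, who treat Hilbert bimodules; general sufficient conditions
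are given in \cite{cko,et}. In section \ref{AppS} we characterise simplicity of
$\OO_X$ with no hypothesis on $X$. Schweizer \cite{sch} did this for full
correspondences with injective left action over unital algebras. The last two
applications use Theorem \ref{structure} to reduce the question to the bimodule
case, where we quote \cite{km}.

We start by placing the two classes of algebras in a common setting.

\section{Labelled Graph Algebras and Cuntz-Pimsner Algebras} \label{back}

\noindent Ideals are closed and two-sided, and a product of subspaces of a
$C^*$-algebra means the closed linear span of the products.

\begin{dfns}
A {\em gauge system} $(B,A,X)$ consists of a nonzero $C^*$-algebra $B$ with a
strongly continuous action $\gamma$ of $\T$, a $C^*$-subalgebra $A$ and a closed
subspace $X$ which together generate $B$, such that
\[
AX \subseteq X , \quad XA \subseteq X , \quad X^* X \subseteq A , \quad
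\gamma_z (a + \xi) = a + z \xi \quad (a \in A ,\ \xi \in X) .
\]
A $*$-homomorphism $\rho$ from $B$ to a $C^*$-algebra is {\em admissible} if it is
injective on $A + XX^*$.
\end{dfns}

\subsection{Labelled Graph Algebras} \label{backLS}

Let $E$ be a directed graph and $\LL : E^1 \to \mathcal{A}$ a labelling of its
edges. For $U \subseteq E^0$ and a word $\alpha$, let $r (U,\alpha)$ be the set of
ranges of paths which start in $U$ and have label $\alpha$, and put
$r(\alpha) = r (E^0 , \alpha)$. Following \cite{bp}, a {\em labelled space}
$(E , \LL , \CC)$ is given by a family $\CC \subseteq 2^{E^0}$ which contains
$\emptyset$ and the sets $r (\alpha)$, and is closed under finite unions, finite
intersections and the maps $r ( \cdot , \alpha)$. Consider projections
$\{ p_U : U \in \CC \}$ and partial isometries $\{ s_a : a \in \mathcal{A} \}$ such
that
\begin{itemize}
\item[(i)] $p_\emptyset = 0$, $p_U p_V = p_{U \cap V}$ and
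$p_{U \cup V} = p_U + p_V - p_{U \cap V}$;
\item[(ii)] $p_U s_a = s_a p_{r (U,a)}$;
\item[(iii)] $s_a^* s_a = p_{r(a)}$, and $s_a^* s_b = 0$ when $a \ne b$.
\end{itemize}
The algebra $C^* (E , \LL , \CC)$ is universal for (i)--(iii) and a gauge
invariant Cuntz-Krieger relation, whose form differs between \cite{bp} and
\cite{bcp}. To cover all versions, we call a nonzero $C^*$-algebra $B$ an
{\em algebra of} $(E , \LL , \CC)$ if it is generated by a family satisfying
(i)--(iii) and has an action with $\gamma_z (p_U) = p_U$ and
$\gamma_z (s_a) = z s_a$. Then
\[
A = \clsp \{ p_U \} , \qquad X = \clsp \{ s_a p_U \}
\]
make $B$ into a gauge system. We do not require the labelled space to be weakly
left-resolving, or to be normal (closed under relative complements).

\subsection{Cuntz-Pimsner Algebras} \label{backCP}

Let $X$ be a $C^*$-correspondence over $A \ne 0$ with left action $\phi$, and let
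$J$ be an ideal of $A$ contained in
$J_X = \phi^{-1} (\mathcal{K} (X)) \cap (\ker \phi)^\perp$. The relative
Cuntz-Pimsner algebra $\OO (J,X)$ contains copies of $A$ and $X$ which make it a
gauge system, with $A \cap XX^* = J$; and $\OO_X = \OO (J_X , X)$ (see
\cite{k1,k2,kak}). Left multiplication identifies $XX^*$ with $\mathcal{K} (X)$.
The {\em ideal of covariance} of $\rho$ is the set of $a \in A$ such that
$\phi (a)$ is compact and $\rho (a) = \rho (\phi (a))$.

Suppose that $\rho$ is injective on $A$ and that $\rho (a - k) = 0$, where
$a \in A$ and $k \in XX^*$. Then $X^* (a-k) X \subseteq A \cap \ker \rho = 0$, so
$\phi (a) = k$. Hence $\rho$ is admissible if and only if it is injective on $A$
and its ideal of covariance is $J$. These are the usual hypotheses in uniqueness
theorems for $\OO (J,X)$. For $\OO_X$ the second follows from the first by
\cite[Proposition 3.3]{k1}.

\section{Periodic ideals} \label{PI}

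\noindent Fix a gauge system $(B,A,X)$. Let $B_n$ be the $n$th spectral subspace
for $\gamma$, and let $\Phi : B \to B_0$ be the faithful conditional expectation
given by averaging. Put
\[
X^0 = A , \quad X^{n*} = (X^n)^* , \quad K_n = X^n X^{n*} , \quad
C_n = K_0 + \dots + K_n .
\]
We use the following standard facts (see \cite{k1}). We have $X^n A = X^n$, and
$X^{m*} X^n \subseteq X^{n-m}$ for $n \ge m$. The spaces $X^m X^{n*}$ span a dense
subspace of $B$. Each $C_n$ is a $C^*$-algebra containing $K_n$ as an ideal, and
$\bigcup_n C_n$ is dense in $B_0$. Left multiplication by $K_n$ on the Hilbert
$A$-module $X^n$ is isometric. The next lemma is also well known (cf.\
\cite{k1,kak}).

\begin{lem} \label{core}
An admissible homomorphism is injective on $B_0$.
\end{lem}

\begin{proof}
Suppose that $\rho$ is injective on $C_n$, where $n \ge 1$, and let
$c \in C_{n+1} \cap \ker \rho$. Then $X^* c^* c X \subseteq C_n \cap \ker \rho$, so
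$cX = 0$. Write $c = a + k$ with $a \in A$ and $k \in K_1 + \dots + K_{n+1}$. If
$(u_\lambda)$ is an approximate identity for $K_1$ then $c u_\lambda = 0$ and
$k u_\lambda \to k$. So $k = - \lim a u_\lambda \in K_1$. Thus $c \in C_1$, and
$c = 0$. The result follows by induction.
\end{proof}

\noindent For an ideal $L$ of $A$ let $\Theta (L) = X^* L X$, which is again an
ideal of $A$. Then $\Theta^n (L) = X^{n*} L X^n$ and
$L X^n = L X^n \Theta^n (L)$.

\begin{dfns}
An ideal $L$ of $A$ is {\em non-branching} if $L B_0 L = L$. An ideal $R$ of $A$ is
{\em reversible} if $Y = RX$ satisfies $YY^* = Y^* Y = R$. In this case $Y$ is an
$R$--$R$ imprimitivity bimodule, so induction by $Y$ is a homeomorphism of the
spectrum $\widehat{R}$ (see \cite[\S 3.3]{rw}). We say that $R$ is {\em periodic}
if it is reversible and this homeomorphism has finite order.
\end{dfns}

\begin{examples} \label{perex}
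\begin{itemize}
\item[(i)] For a directed graph, the reversible ideals are the ideals $c_0 (H)$
such that each vertex of $H$ emits exactly one edge and these edges permute $H$.
The periodic ideals correspond to families of cycles without exits whose lengths
are bounded.

\item[(ii)] For a crossed product $A \rtimes_\alpha \Z$, the reversible ideals are
those with $\alpha (R) = R$. Such an ideal is periodic when a positive power of
$\alpha$ acts trivially on $\widehat{R}$.

\item[(iii)] In $\OO (J,X)$, an ideal $R$ is reversible if and only if
$R \subseteq J$, $\langle RX , RX \rangle = R$ and the left action maps $R$ onto
$\mathcal{K} (RX)$. Indeed, since $A \cap K_1 = J$, the inclusion $R \subseteq J$
is equivalent to $R \subseteq R K_1 R = YY^*$. So reversibility and periodicity
can be read from $X$ and $J$.
\end{itemize}
\end{examples}

\begin{lem} \label{basic}
\begin{itemize}
\item[(i)] If $L$ is non-branching then so are the ideals of $L$ and the ideals
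$\Theta^n (L)$. Every ideal of $\Theta^n (L)$ has the form $\Theta^n (L')$ for an
ideal $L'$ of $L$.

\item[(ii)] Let $R$ be reversible, and put $Y = RX$, $Y^0 = R$ and
$Y^{-n} = Y^{n*}$. Then the $n$th spectral subspace of the hereditary subalgebra
$RBR$ is $Y^n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $L'$ is an ideal of $L$ then $L' B_0 L' = L' L B_0 L L' = L'$. Also
\[
\Theta^n (L) B_0 \Theta^n (L) = X^{n*} L ( X^n B_0 X^{n*} ) L X^n \subseteq
\Theta^n (L) .
\]
Put $Z = LX^n$, so that $ZZ^* \subseteq L$ and $Z^* Z = \Theta^n (L)$. If $Q$ is an
ideal of $\Theta^n (L)$, then $L' = ZQZ^*$ is an ideal of $L$ and
$\Theta^n (L') = Z^* L' Z = Q$.

(ii) Since $Y = YR$, induction gives $RX^n = Y^n$. Hence
$R X^m X^{n*} R = Y^m Y^{n*} = Y^{m-n}$.
\end{proof}

\noindent By (ii), $RBR$ is the section algebra of the Fell bundle
$(Y^n)_{n \in \Z}$, that is, the crossed product $R \rtimes_Y \Z$ of \cite{aee}.

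For a closed subspace $V \subseteq B$ we identify $V^{**}$ with the weak$^*$
closure of $V$ in $B^{**}$. The product of an element of $V^{**}$ and an element of
$W^{**}$ lies in $(VW)^{**}$. The support $e$ of a pure state $\omega$ of $A$ is a
minimal projection of $A^{**}$ with $eae = \omega (a) e$ for $a \in A$. For an ideal
$L$ of $A$, we have $e \in L^{**}$ if and only if the GNS representation of
$\omega$ is nonzero on $L$. Every state $\psi$ of $B$ which extends $\omega$
satisfies $\psi (e) = 1$, and so $\psi (b) = \psi (ebe)$ for $b \in B$.

\section{Ideals which miss the fixed point algebra} \label{IMC}

\noindent Throughout this section $I$ is a nonzero ideal of $B$ with
$I \cap B_0 = 0$. The quotient map is then isometric on $B_0$, so
\begin{equation} \label{isom}
\dist (c , I) = \| c \| \quad \text{for } c \in B_0 .
\end{equation}
Let $G$ be the ideal generated by $\bigcup_z \gamma_z (I)$, and let $M = A \cap G$.
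Then $G \cap B_0 = \Phi (G)$ is the closure of $\Phi (I)$, and is nonzero.

\begin{lem} \label{regular}
We have $M \ne 0$, $\Theta (M) \subseteq M$ and $M \subseteq K_n$ for all $n$. If
$c \in M$ is positive and nonzero then $cIc \ne 0$.
\end{lem}

\begin{proof}
Let $(u_\lambda)$ be an approximate identity for $K_1$. Then
\[
(1 - u_\lambda) (b - \Phi (b)) (1 - u_\lambda) \to 0 \quad \text{for all } b \in B ,
\]
as one sees by taking $b \in X^m X^{n*}$. If $b \in I$ is positive, (\ref{isom})
gives $(1 - u_\lambda) \Phi (b) (1 - u_\lambda) \to 0$. It follows that
$g u_\lambda \to g$ for all $g \in G \cap B_0$, and in particular
$M \subseteq K_1$. Since $G$ is an ideal, $\Theta (M) \subseteq M$, so
$MX \subseteq XM$. Therefore $M \subseteq M K_1 \subseteq X M X^*$, and by
iteration $M \subseteq K_n$.

By Lemma \ref{core}, applied to $B \to B/G$, there is a nonzero positive
$g \in G \cap C_1$. As $g u_\lambda \to g$ we have $gX \ne 0$, so
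$0 \ne X^* g^2 X \subseteq M$. Finally, if $cIc = 0$ then $Ic = 0$. Applying
$\gamma$ gives $Gc = 0$, and so $c = 0$.
\end{proof}

\begin{lem} \label{normal}
Let $L$ be a nonzero ideal of $M$. There are $m \ge 1$, a positive
$a \in \Theta^m (L)$ with $\| a \| > 1/2$, and $y_n \in X^n$ for $1 \le n \le m$,
such that
\[
\dist \Big( a + \sum_{n=1}^m (y_n + y_n^*) , I \Big) < \frac14 .
\]
\end{lem}

\begin{proof}
Take a positive $a_0 \in L$ of norm one and a self-adjoint $b \in I$ with
$\| \Phi (b) - a_0 \| < 1/8$. For some $m \ge 1$ the element $b - \Phi (b)$ is
within $1/8$ of a sum $\sum_{n=1}^m (c_n + c_n^*)$ with
$c_n \in \sum_{j=0}^{m-n} X^{j+n} X^{j*}$. Since $a_0^{1/2} \in K_m$, there is
$\eta \in X^m$ with $\| \eta \| \le 1$ and $\| \eta^* a_0 \eta \| > 1/2$. Put
$a = \eta^* a_0 \eta$ and $y_n = \eta^* c_n \eta \in X^n$. The required element of
$I$ is $\eta^* b \eta$.
\end{proof}

\noindent We now try to make the terms $y_n$ small by compressing them. This
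strategy is familiar from Kishimoto's work on crossed products \cite{ki}, and the
possibility of such compressions is taken as a hypothesis in \cite{et}. The next
lemma derives it from branching alone. For a nonzero hereditary subalgebra $D$ of
$M$, let $\Sp (D)$ be the set of elements of norm one in
$\bigcup_{k \ge 1} D X^k$.

\begin{lem} \label{contract}
Let $D$ be a hereditary subalgebra of $M$ with $D B_0 D \ne D$. For every $n \ge 1$
and $y \in X^n$ there is $\xi \in \Sp (D)$ with
$\| \xi^* y \xi \| \le \frac{19}{20} \| y \|$.
\end{lem}

\begin{proof}
We may assume that $\| y \| = 1$. We have $D \subseteq D K_j D$ for all $j$ by
Lemma \ref{regular}. Let $k \ge 1$ be least with $D K_k D \ne D$. By F.~Riesz's
lemma there is a self-adjoint $x \in D K_k D$ of norm one whose distance from the
self-adjoint part of $D$ exceeds $9/10$. Now $y^* x y \in K_j$, where
$j = \max (k-n , 0) < k$, so $d y^* x y d \in D$ for all $d \in D$. Taking a
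positive contraction $d \in D$ with $dxd$ close to $x$, we get
$\| d (x - y^* x y) d \| > 9/10$. Choose a pure state $\varphi_0$ of $C_k$ which
attains this norm, and put $\varphi = \varphi_0 (d \cdot d) / \varphi_0 (d^2)$.
Then $\varphi$ is a pure state of $C_k$, and the numbers $\lambda = \varphi (x)$ and
$\mu = \varphi (y^* x y)$ satisfy
\[
| \lambda - \mu | > 9/10 , \qquad | \mu | \le 1 .
\]

By the excision theorem \cite[Proposition 2.2]{aap} there is a net $(h_i)$ of
positive elements of norm one in $C_k$ such that
\begin{equation} \label{excise}
\| h_i c h_i - \varphi (c) h_i^2 \| \to 0
\end{equation}
for all $c$ in $C_k$, and hence for all $c$ in its unitisation. Passing to a subnet,
assume that $\| h_i y h_i \| \to t$. We claim that $t < \sqrt{8}/3$.

Represent $B$ faithfully on a Hilbert space and choose unit vectors $v_i$ with
$\| h_i y h_i v_i \| \to t$. We may assume that $\| h_i v_i \| \to r$, where
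$t \le r \le 1$. Put $w_i = y h_i v_i$, so that $\| w_i \| \le 1$ and
$\| h_i w_i \| \to t$. Applying (\ref{excise}) to $y^* x y$ and to $x$ gives
\[
\langle x w_i , w_i \rangle \to \mu r^2 , \qquad
\langle x h_i w_i , h_i w_i \rangle \to \lambda t^2 .
\]
Let $s = \sqrt{1 - t^2}$. Since $(1 - h_i)^2 \le 1 - h_i^2$, we have
$\limsup \| w_i - h_i w_i \| \le s$. Hence $| \mu r^2 - \lambda t^2 | \le 2s$, and
\[
\tfrac{9}{10} (1 - s^2) \le | \lambda - \mu | t^2 \le 2s + (r^2 - t^2) \le 2s + s^2 .
\]
If $s \le 1/3$, the left side is at least $4/5$ and the right side is at most
$7/9$. So $s > 1/3$, which proves the claim.

Let $0 < \varepsilon < 1$. By the definition of $\varphi$ we have
$\varphi ( (1 - d^{1/l})^2 ) < \varepsilon^2$ for some $l$. By (\ref{excise}) and
the claim there is $i$ such that $g = d^{1/l} h_i \in K_k$ satisfies
$\| g - h_i \| < \varepsilon$, and $\| h_i y h_i \| < \sqrt{8}/3$. Choose
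$\eta \in X^k$ with $\| \eta \| \le 1$ and $\| g \eta \| > 1 - \varepsilon$. Then
$\xi = g \eta / \| g \eta \|$ lies in $\Sp (D)$, and
\[
\| \xi^* y \xi \| \le \frac{\| g^* y g \|}{(1 - \varepsilon)^2} \le
\frac{\sqrt{8}/3 + 2 \varepsilon}{(1 - \varepsilon)^2} .
\]
This is less than $19/20$ when $\varepsilon$ is small.
\end{proof}

\begin{lem} \label{nonbranch}
$M$ contains a nonzero non-branching ideal.
\end{lem}

\begin{proof}
If a hereditary subalgebra $D$ of $M$ satisfies $D B_0 D = D$, then $ADA$ is
non-branching. So suppose, for a contradiction, that Lemma \ref{contract} applies
to every nonzero hereditary subalgebra $D$ of $M$.

Call $\xi \in \Sp (D)$ {\em flat} if the hereditary subalgebra
\[
D_\xi = \{ c \in A : \xi^* \xi c = c = c \, \xi^* \xi \}
\]
is nonzero (this is a standard device, cf.\ \cite[\S 2]{km}). Flat elements are
dense in $\Sp (D)$: replace $\xi$ by $\xi f (\xi^* \xi)$, where
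$f(t) = \max (t , 1 - \varepsilon)^{-1/2}$. Since $\xi^* \xi \in M$ we have
$D_\xi \subseteq M$. If $\eta \in \Sp (D_\xi)$ then
$(\xi \eta)^* \xi \eta = \eta^* \eta$, so $\xi \eta \in \Sp (D)$.

For $y \in X^n$ with $n \ge 1$, let
$\nu (D,y) = \inf \{ \| \xi^* y \xi \| : \xi \in \Sp (D) \}$. For flat $\xi$ we have
$\xi^* y \xi \in X^n$, so
\[
\nu (D,y) \le \nu (D_\xi , \xi^* y \xi) \le \tfrac{19}{20} \| \xi^* y \xi \| .
\]
Taking the infimum over $\xi$ shows that $\nu (D,y) = 0$ for all $D$ and $y$. We can
also make finitely many compressions small at once. Indeed, suppose that
$\| \xi^* y_j \xi \| < \varepsilon$ for $j < n$. We may take $\xi$ to be flat, and
choose $\eta \in \Sp (D_\xi)$ with $\| \eta^* \xi^* y_n \xi \eta \| < \varepsilon$.
Then $\xi \eta$ works for all $j \le n$.

Take $a$ and $y_1 , \dots , y_m$ from Lemma \ref{normal} with $L = M$, and let $D$ be
the hereditary subalgebra generated by $(a - 1/2)_+$. Choose $\xi \in \Sp (D)$ with
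$\sum_n \| \xi^* y_n \xi \| < 1/8$. Then $\dist (\xi^* a \xi , I) < 1/2$. On the
other hand $(a - 1/2)_- \, \xi = 0$, so $\xi^* a \xi \ge \frac12 \xi^* \xi$. This
contradicts (\ref{isom}).
\end{proof}

\begin{thm} \label{structure}
Let $(B,A,X)$ be a gauge system and let $I$ be a nonzero ideal of $B$ with
$I \cap B_0 = 0$. Then there is a periodic ideal $R$ of $A$ with
$I \cap RBR \ne 0$. Consequently an admissible homomorphism is faithful if and only
if it is faithful on $RBR$ for every periodic ideal $R$.
\end{thm}

\begin{proof}
Apply Lemma \ref{normal} to the ideal given by Lemma \ref{nonbranch}, obtaining
$m$, $a$ and $y_1 , \dots , y_m$. Let $L$ be the ideal of $A$ generated by
$(a - 1/2)_+$. It is nonzero, contained in $M$, and non-branching by Lemma
\ref{basic}(i). Put $P = m!$ and $Z = L X^P$.

Let $\sigma$ be an irreducible representation of $A$ with $\sigma (L) \ne 0$. It has
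a vector state $\omega$ with $\omega (a) > 1/2$. The support $e$ of $\omega$ lies in
$L^{**}$, and $e B_0^{**} e = \mathbf{C} e$ because $L$ is non-branching. Since $A$
embeds in $B/I$, we may extend $\omega$ to a state $\psi$ of $B$ which vanishes on
$I$. Then $| \psi (a + \sum_n (y_n + y_n^*)) | < 1/4$, so $x = e y_n e$ is nonzero
for some $n \le m$. Both $x^* x$ and $x x^*$ lie in $\mathbf{C} e$. Therefore
$v = (x / \| x \|)^{P/n}$ satisfies
\begin{equation} \label{return}
v \in Z^{**} , \qquad v^* v = v v^* = e .
\end{equation}

Let $L'$ be an ideal of $L$. Both $Z^* L' Z$ and $Z L' Z^*$ are ideals of $A$, the
second because $ZZ^* \subseteq L$. If $\sigma (L') \ne 0$ then $e \in (L')^{**}$,
and the identities $e = v^* e v = v e v^*$ show that $\sigma$ is nonzero on both of
these ideals. As $\sigma$ is arbitrary, $L' \subseteq Z^* L' Z$ and
$L' \subseteq Z L' Z^*$. The second inclusion gives
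$Z^* L' Z \subseteq Z^* Z L' Z^* Z \subseteq L'$. Hence
$\Theta^P (L') = Z^* L' Z = L'$. Writing $L_j = \Theta^j (L)$ and using Lemma
\ref{basic}(i), we obtain
\begin{equation} \label{fixideals}
\Theta^P (Q) = Q \quad \text{for every } j \ge 0 \text{ and every ideal } Q
\text{ of } L_j .
\end{equation}

Put $R = L_0 + \dots + L_{P-1}$ and $Y = RX$. Then $Y^* Y = \Theta (R) = R$. Also
$R \subseteq M \subseteq K_1$, so $R \subseteq R K_1 R = YY^*$. For the reverse
inclusion fix $i$ and $j$, and let $Q = L_{i+1} \cap L_{j+1}$ and
$Q' = \Theta^{P-1} (Q)$. By (\ref{fixideals}) we have $Q' \subseteq L_i \cap L_j$ and
$\Theta (Q') = Q$. Since $L_i$ is non-branching,
\[
L_i X Q = L_i K_1 Q' X = (L_i K_1 L_i) Q' X \subseteq Q' X ,
\]
and likewise $L_j X Q \subseteq Q' X$. Hence
\[
L_i K_1 L_j = L_i X L_{i+1} L_{j+1} X^* L_j = (L_i X Q) (L_j X Q)^* \subseteq
Q' K_1 Q' \subseteq Q' \subseteq R .
\]
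Thus $YY^* = R$, and $R$ is reversible.

Let $h$ be the homeomorphism of $\widehat{R}$ induced by $Y$. Take $\sigma$, $\omega$,
$e$ and $v$ as in (\ref{return}), and let $w$ be a unit vector in the range of $e$
in the universal representation of $B$. Then $R$ acts on $\overline{Rw}$ as
$\sigma$, and on $\overline{Y^P w}$ as the irreducible representation induced from
$\sigma$ by $Y^P$. The latter space contains the unit vector $vw = evw$, whose
vector state on $R$ is $\omega$. So the two representations are equivalent, and
$h^P$ fixes every point of $\widehat{L}$. The sets $\widehat{L_j}$ cover
$\widehat{R}$ and are translates of $\widehat{L}$ by powers of $h$, so $h^P$ is the
identity. Thus $R$ is periodic.

As $0 \ne R \subseteq M$, Lemma \ref{regular} gives $I \cap RBR \ne 0$. The last
assertion now follows from Lemma \ref{core}.
\end{proof}

\section{Gauge Invariant Uniqueness Theorem} \label{GIUT}

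\noindent Write $\gamma^t$ for $\gamma_{e^{it}}$. We say that $x \in B$ has
{\em width at most $d$} if $x \in B_m + \dots + B_{m+d}$ for some $m \in \Z$. For a
labelled space this includes every linear combination of elements
$s_\alpha p_U s_\beta^*$ with $m \le | \alpha | - | \beta | \le m + d$.

\begin{dfns}
Let $\rho$ be admissible. For $\theta \ge 0$ put
$I_\theta = \bigcap_{|t| \le \theta} \gamma^t (\ker \rho)$. The {\em defect} of
$\rho$ is
\[
\delta (\rho) = \inf \{ \theta \ge 0 : I_\theta = 0 \} .
\]
For $d \ge 1$ we set
\[
\kappa_d (\rho) = \inf \{ \| \rho (x) \| : x \in A + X + \dots + X^d ,\ \| x \| = 1 \} .
\]
\end{dfns}

\noindent The ideal $I_\pi$ is gauge invariant and misses $B_0$, so it is zero and
$\delta (\rho) \le \pi$. The idea of intersecting an ideal with its rotations comes
from the description of the Connes spectrum by Olesen and Pedersen
\cite[Proposition 5.4]{op}. The next lemma shows that the whole defect can be seen
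in $X^{**}$. Spectra are taken in the relevant corner.

\begin{lem} \label{cycle}
Let $\rho$ be admissible and $0 < \theta < \delta (\rho)$. There are a nonzero
projection $q \in A^{**}$ and $w \in X^{**}$ with $w^* w = w w^* = q$, such that the
spectrum of $w$ is $\T$ and the spectrum of $\rho^{**} (w)$ does not meet
$\{ e^{it} : |t| \le \theta \}$.
\end{lem}

\begin{proof}
Theorem \ref{structure}, applied to $I_\theta$, gives a reversible ideal $R$ and a
nonzero positive $b \in I_\theta \cap RBR$. Put $Y = RX$. By Lemma \ref{basic}(ii)
we have $\Phi (b) \in R$. Choose a pure state $\omega$ of $A$ with
$\omega (\Phi (b)) > 0$, and let $e_0 \in R^{**}$ be its support.

As $e_0 R^{**} e_0 = \mathbf{C} e_0$, each space $e_0 (Y^n)^{**} e_0$ is either zero
or spanned by a unitary of $e_0 B^{**} e_0$. The $n \in \Z$ for which it is nonzero
therefore form a subgroup $N \Z$ with $N \ge 0$. If $N = 0$ then
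$e_0 b e_0 = \omega (\Phi (b)) e_0$, which is impossible because $\omega$ extends to
a state of $B$ vanishing on $\ker \rho$. So $N \ge 1$.

Let $u$ be a unitary spanning $e_0 (Y^N)^{**} e_0$. The extension of $\gamma^t$ to
$B^{**}$ fixes $e_0$ and multiplies $u$ by $e^{iNt}$, so $u$ has spectrum $\T$. By
Lemma \ref{basic}(ii) we have $e_0 b e_0 = F(u)$ for some $F \in C (\T)$, and the
mean value of $F$ is $\omega (\Phi (b)) > 0$. After multiplying $u$ by a scalar we
may assume that $F(1) \ne 0$. For $|t| \le \theta$ we have
$\gamma^t (b) \in \ker \rho$, and so
\[
F ( e^{iNt} \rho^{**} (u) ) = \rho^{**} ( e_0 \gamma^t (b) e_0 ) = 0 .
\]
Hence the spectrum of $\rho^{**} (u)$ does not meet
$\{ e^{iNt} : |t| \le \theta \}$.

We now factorise $u$ into $N$ elements of $Y^{**}$. Suppose that $1 \le j < N$ and
that $e_{j-1}$ is a minimal projection of $R^{**}$. Since $YY^* = R$, there is
$y \in Y$ with $e_{j-1} y \ne 0$. A multiple $v_j$ of this element satisfies
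$v_j v_j^* = e_{j-1}$, and $e_j = v_j^* v_j$ is again minimal in $R^{**}$. Put
$V_0 = e_0$ and $V_j = v_1 \cdots v_j$ for $1 \le j < N$, and let
$v_N = V_{N-1}^* u \in Y^{**}$. Then $v_N v_N^* = e_{N-1}$ and $v_N^* v_N = e_0$. For
$0 \le l < j < N$ we have $V_j V_l^* \in e_0 (Y^{j-l})^{**} e_0 = 0$, so
$e_j e_l = 0$. Thus $w = v_1 + \dots + v_N$ is a unitary in the corner determined by
$q = e_0 + \dots + e_{N-1}$, and
\[
w^N = \sum_{j=0}^{N-1} V_j^* u V_j .
\]
It follows that $\rho^{**} (w)^N$ and $\rho^{**} (u)$ have the same spectrum, so
$\rho^{**} (w)$ has the required gap. The spectrum of $w$ is $\T$ because
$\gamma^t (w) = e^{it} w$.
\end{proof}

\noindent Let $T_d$ be the Chebyshev polynomial of degree $d$. We also need the
following lemma of M.~Riesz (see \cite[\S 5.1]{be}): if $g$ is a real
trigonometric polynomial of degree at most $d$ and $g (\tau_0) = \| g \|_\infty$,
then
\begin{equation} \label{riesz}
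g (\tau) \ge \| g \|_\infty \cos ( d (\tau - \tau_0) ) \quad \text{whenever }
d \, | \tau - \tau_0 | \le \pi / 2 .
\end{equation}

\begin{thm} \label{sharp}
Let $(B,A,X)$ be a gauge system, let $\rho$ be admissible with defect $\delta$, and
let $d \ge 1$.
\begin{itemize}
\item[(i)] If $d \delta \le \pi$ then
$\| \rho (x) \| \ge \cos (d \delta / 2) \| x \|$ for all $x$ of width at most $d$.
\item[(ii)] $\kappa_d (\rho) \le 1 / T_d ( \sec (\delta / 2) )$, where the right side
is $0$ if $\delta = \pi$.
\item[(iii)] $\kappa_1 (\rho) = \cos (\delta / 2)$. Moreover $\rho$ is faithful if and
only if $\delta = 0$, if and only if $\rho$ is isometric on $A + X$.
\end{itemize}
\end{thm}

\begin{proof}
(i) We may assume that $d \delta < \pi$. Take $\theta > \delta$ with
$d \theta < \pi$, and let $x \in B_m + \dots + B_{m+d}$. As $I_\theta = 0$, the
direct sum of the maps $\rho \circ \gamma^t$ with $|t| \le \theta$ is faithful. By
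compactness $\| x \| = \| \rho ( \gamma^{2 \tau_0} (x) ) \|$ for some $\tau_0$ with
$| \tau_0 | \le \theta / 2$. For a functional $\psi$ of norm one on $\rho (B)$,
\[
g (\tau) = \operatorname{Re} \big( e^{-i (2m+d) \tau} \,
\psi ( \rho ( \gamma^{2 \tau} (x) ) ) \big)
\]
is a trigonometric polynomial of degree at most $d$ which is bounded by $\| x \|$.
Choose $\psi$ so that $g (\tau_0) = \| x \|$. By (\ref{riesz}),
$\| \rho (x) \| \ge g(0) \ge \cos (d \theta / 2) \| x \|$. Now let $\theta$ decrease
to $\delta$.

(ii) We may assume that $\delta > 0$. Take $0 < \theta < \delta$, and let $q$ and $w$
be as in Lemma \ref{cycle}. Since $T_d$ has the same parity as $d$, there is a
polynomial $f$ of degree $d$ with
\[
f (e^{it}) = e^{idt/2} \, T_d \Big( \frac{\cos (t/2)}{\cos (\theta / 2)} \Big) .
\]
We have $f(1) = T_d (\sec (\theta / 2))$, and $| f (e^{it}) | \le 1$ for
$\theta \le |t| \le \pi$. So the element $f(w)$, formed with $w^0 = q$, satisfies
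\[
\| f(w) \| \ge T_d (\sec (\theta / 2)) , \qquad \| \rho^{**} (f(w)) \| \le 1 .
\]
It lies in $V^{**}$, where $V = A + X + \dots + X^d$. By the Hahn-Banach theorem, if
an operator between Banach spaces is bounded below by $\kappa$ then so is its second
adjoint. Applying this to $\rho |_V$ gives
$\kappa_d (\rho) \, T_d (\sec (\theta / 2)) \le 1$. Now let $\theta$ increase to
$\delta$.

(iii) The formula is the case $d = 1$ of (i) and (ii). If $\rho$ is faithful then
$\kappa_1 (\rho) = 1$, which is equivalent to $\delta = 0$. If $\delta = 0$ then by
(i) $\rho$ is isometric on a dense subspace of $B$.
\end{proof}

\noindent The formula for $\kappa_1$ lets us bound the defect using only the norms
of the operators $\rho (a + \xi)$. This gives our main theorem.

\begin{thm} \label{giut}
Let $(B,A,X)$ be a gauge system and let $\rho$ be admissible.
\begin{itemize}
\item[(i)] Suppose that $\zeta \in \T$ and
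\[
\| \rho (a + \zeta \xi) \| \le \| \rho (a + \xi) \| \quad \text{for all } a \in A
\text{ and } \xi \in X .
\]
If $\zeta$ has infinite order then $\rho$ is faithful. If $\zeta$ has order $k$ and
$1 \le d \le k$, then $\| \rho (x) \| \ge \cos ( \frac{\pi d}{2k} ) \| x \|$ for all
$x$ of width at most $d$.

\item[(ii)] Suppose that $d \ge 1$, $0 \le d \tau \le \pi / 2$ and
\[
\cos \tau \, \| \rho (a + z \xi) \| \le \| \rho (a + \xi) \| \quad \text{for all }
a \in A ,\ \xi \in X \text{ and } z \in \T .
\]
Then $\| \rho (x) \| \ge \cos (d \tau) \| x \|$ for all $x$ of width at most $d$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\rho' = \bigoplus_{j \ge 0} \rho \circ \gamma_{\zeta^j}$, which is
admissible. Iterating the hypothesis shows that $\| \rho' (x) \| = \| \rho (x) \|$
for $x \in A + X$. So $\delta (\rho) = \delta (\rho')$ by Theorem \ref{sharp}(iii).
If the arcs $\{ \zeta^j e^{it} : |t| \le \theta \}$ cover $\T$, then
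$\bigcap_{|t| \le \theta} \gamma^t (\ker \rho') = I_\pi = 0$. Hence
$\delta (\rho') = 0$ if $\zeta$ has infinite order, and $\delta (\rho') \le \pi / k$
if $\zeta$ has order $k$. Now apply Theorem \ref{sharp}.

(ii) Since $I_\pi = 0$ we have $\| a + \xi \| = \sup_z \| \rho (a + z \xi) \|$. So the
hypothesis says that $\kappa_1 (\rho) \ge \cos \tau$, that is,
$\delta (\rho) \le 2 \tau$. Now apply Theorem \ref{sharp}(i).
\end{proof}

\noindent If $\rho (B)$ carries an action $\beta$ with
$\beta_z \circ \rho = \rho \circ \gamma_z$, then the hypothesis of (i) holds for
every $\zeta$. So Theorem \ref{giut} contains the gauge invariant uniqueness
theorems of \cite{k1,kak}, and hence that of \cite{bcp}.

\begin{examples}
The constants are attained by the graph with one vertex and one edge. Here
$B = C (\T)$, $A = \mathbf{C} 1$ and $X = \mathbf{C} z$. Let $\rho$ be restriction to
a nonempty closed set $\Sigma \subseteq \T$. Then $\delta (\rho)$ is half the length
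of the longest open arc in $\T \setminus \Sigma$.
\begin{itemize}
\item[(i)] Let $0 < d \delta \le \pi$ and
$\Sigma = \{ e^{it} : \dist (dt , 2 \pi \Z) \ge d \delta \}$. The defect is $\delta$,
and $x = 1 + z^d$ satisfies $\| \rho (x) \| = \cos (d \delta / 2) \| x \|$. So Theorem
\ref{sharp}(i) and Theorem \ref{giut}(ii) are sharp for all values of the
parameters.

\item[(ii)] Let $\Sigma = \{ z : z^k = -1 \}$. If $d$ divides $k$, the same $x$ gives
equality in Theorem \ref{giut}(i). In particular no $\zeta$ of finite order forces
faithfulness.

\item[(iii)] Let $\Sigma = \{ e^{it} : \delta \le |t| \le \pi \}$, where
$0 < \delta < \pi$. By the Remez inequality of \cite{ty}, a polynomial of degree at
most $d$ which is bounded by $1$ on $\Sigma$ is bounded by $T_d (\sec (\delta / 2))$ on
$\T$. So equality holds in Theorem \ref{sharp}(ii) for every $d$.
\end{itemize}
\end{examples}

\section{Applications} \label{App}

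\subsection{Labelled Spaces} \label{AppLS}

Let $B$ be an algebra of a labelled space $(E , \LL , \CC)$, as in section
\ref{backLS}. The projections $p_U$ and $s_\alpha p_U s_\alpha^*$ all commute. By a
{\em gap projection} we mean a projection
\[
(p_U - p_V) \Big( 1 - \sum_{a \in F} s_a s_a^* \Big) ,
\]
where $V \subseteq U$ belong to $\CC$ and $F \subseteq \mathcal{A}$ is finite,
possibly empty.

\begin{lem} \label{gap}
A homomorphism $\rho$ on $B$ is admissible if and only if it annihilates no nonzero
gap projection.
\end{lem}

\begin{proof}
Gap projections lie in $C_1$, so the condition is necessary. Suppose that it holds.
If $\CC'$ is a finite sublattice of $\CC$ containing $\emptyset$, then the minimal
projections of $A' = \operatorname{span} \{ p_U : U \in \CC' \}$ have the form
$p_U - p_V$. So $\rho$ is injective on $A$. The algebra $C_1$ is the closure of the
directed union of the finite-dimensional algebras generated by such an $A'$ together
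with $s_a s_a^*$ and $s_a A' s_a^*$ for $a$ in a finite set $F$. If $\rho$ is not
admissible, it annihilates a minimal projection $c$ of one of these algebras. Then
$s_a^* c s_a \in A \cap \ker \rho = 0$ for all $a$. Hence $c$ is a minimal projection
of $A' (1 - \sum_{a \in F} s_a s_a^*)$, and so it is a gap projection. This is a
contradiction.
\end{proof}

\begin{rmk}
For a weakly left-resolving normal labelled space, the algebra
$C^* (E , \LL , \CC)$ of \cite{bcp} is shown there to be $\OO_X$. By section
\ref{backCP}, admissibility then means only that $\rho (p_U) \ne 0$ for all nonempty
$U \in \CC$. This is the hypothesis on projections in \cite[Theorem 5.3]{bp}.
\end{rmk}

\noindent A {\em cycle without exits} is a pair $(\alpha , q)$, consisting of a word
$\alpha$ of positive length and a nonzero projection $q \in A$, such that
$u = s_\alpha q$ commutes with $A$ and $u^* u = u u^* = q$. For admissible $\rho$, let
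$g_\rho (\alpha , q) \in [0 , \pi]$ be half the length of the longest open arc of $\T$
which misses the spectrum of $\rho (u)$ in $\rho (qBq)$.

\begin{thm} \label{lsdefect}
Let $B$ be an algebra of a labelled space and let $\rho$ be admissible. Then
\[
\delta (\rho) = \sup \Big\{ \frac{g_\rho (\alpha , q)}{| \alpha |} :
(\alpha , q) \text{ is a cycle without exits} \Big\} ,
\]
where the supremum of the empty set is $0$.
\end{thm}

\begin{proof}
Suppose that $0 \le | \alpha | \theta < g_\rho (\alpha , q)$, and put
$u = s_\alpha q$. The spectrum of $u$ is invariant under rotation, so it is $\T$. If
$f \in C (\T)$ is nonzero and supported close enough to the midpoint of the longest
gap, then $f(u)$ is a nonzero element of $I_\theta$. Hence
$\delta (\rho) \ge g_\rho (\alpha , q) / | \alpha |$.

Conversely let $0 < \theta < \delta (\rho)$. By Theorem \ref{structure} there are a
periodic ideal $R$ and a nonzero positive $b \in I_\theta \cap RBR$. As $A$ is
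generated by commuting projections, $R = C_0 (\Omega)$ with $\Omega$ totally
disconnected. The bimodule $Y = RX$ determines a homeomorphism $h$ of $\Omega$, of
finite order, such that $f y = y (f \circ h)$ for $f \in R$ and $y \in Y$ (see
\cite[Proposition 5.7]{rw}). In the open set where $\Phi (b) > 0$, choose a point
whose least period $N$ is as large as possible. It has a compact open neighbourhood
$W$ in that set with $W \cap h^j (W) = \emptyset$ for $0 < j < N$. By the choice of
$N$, the map $h^N$ fixes every point of $W$. Put $q = 1_W$.

Since $q \in Y^N Y^{N*} \subseteq K_N$, there is a word $\alpha$ of length $N$ with
$q s_\alpha \ne 0$. Then $q s_\alpha s_\alpha^*$ is a nonzero projection in
$q B_0 q = C(W)$, so after shrinking $W$ we may assume that
$q \le s_\alpha s_\alpha^*$. Let $u = q s_\alpha \in Y^N$. Then $u u^* = q$, and $u$
commutes with $C(W)$ because $h^N$ fixes $W$ pointwise. In particular $u = quq$, so
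$u$ commutes with $A$ and $u^* u \le q$. As $(u^* u) u = u (u^* u) = u$, we also have
$u^* u \ge q$. Finally $u = s_\alpha (s_\alpha^* q s_\alpha) = s_\alpha q$. Thus
$(\alpha , q')$ is a cycle without exits for every nonzero projection $q' \in C(W)$.

We have $q Y^j q = 0$ unless $N$ divides $j$, and $q Y^{lN} q = C(W) u^l$. So $C(W)$
and $u$ define a surjection $\Psi : C (W \times \T) \to qBq$. Let $\Sigma$ be the
closed subset of $W \times \T$ corresponding to the kernel of $\rho \circ \Psi$. Write
$qbq = \Psi (F)$. Since $\Phi (qbq) \ne 0$, there are a nonempty compact open
$W' \subseteq W$ and $\lambda \in \T$ such that $F$ has no zero on
$W' \times \{ \lambda \}$. For $|t| \le \theta$ we have
$\gamma^t (qbq) \in \ker \rho$, so $\Sigma$ misses
$W' \times \{ e^{-iNt} \lambda \}$. Hence $g_\rho (\alpha , 1_{W'}) \ge N \theta$, as
required.
\end{proof}

\begin{cor}
Let $B$ be an algebra of a labelled space, and suppose that $\rho$ annihilates no
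nonzero gap projection.
\begin{itemize}
\item[(i)] $\rho$ is faithful if and only if the spectrum of $\rho (s_\alpha q)$
contains $\T$ for every cycle without exits $(\alpha , q)$.
\item[(ii)] If every cycle without exits has length at least $\ell$ and
$1 \le d \le \ell$, then $\| \rho (x) \| \ge \cos ( \frac{\pi d}{2 \ell} ) \| x \|$ for
all $x$ of width at most $d$.
\end{itemize}
\end{cor}

\begin{proof}
Combine Lemma \ref{gap} with Theorems \ref{lsdefect} and \ref{sharp}. In (ii) we have
$\delta (\rho) \le \pi / \ell$.
\end{proof}

\noindent For directed graphs, part (i) is the theorem of \cite{sz}. For the
corresponding results on Boolean dynamical systems, which include the weakly
left-resolving normal labelled spaces, see \cite{ck,kang}. Theorem \ref{lsdefect} is
a quantitative form of these results.

\subsection{Cuntz-Krieger Uniqueness} \label{AppCK}

A gauge system has the {\em uniqueness property} if every admissible homomorphism is
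faithful. For $\OO (J,X)$ this is the property studied in \cite{cko}, where it is
characterised when $\Theta (J)$ is liminal. A subalgebra {\em detects ideals} if it
meets every nonzero ideal nontrivially. We quote two results of Kwa\'sniewski and
Meyer \cite{km} about an $R$--$R$ imprimitivity bimodule $Y$ with $R \ne 0$.
\begin{itemize}
\item[(a)] Suppose that $R$ has an essential ideal which is separable or of type I.
If $R$ detects ideals in $R \rtimes_Y \Z$, then for each $n \ge 1$ the set of points
of $\widehat{R}$ fixed by $Y^{\otimes n}$ has empty interior.
\item[(b)] $R \rtimes_Y \Z$ is simple if and only if it has no nontrivial gauge
invariant ideals and $Y^{\otimes n} \not\cong R$ for all $n \ge 1$.
\end{itemize}

\begin{thm} \label{ckut}
A gauge system $(B,A,X)$ has the uniqueness property if and only if $R$ detects ideals
in $R \rtimes_{RX} \Z$ for every periodic ideal $R$. In particular it has the
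uniqueness property if there is no nonzero periodic ideal. The converse of the last
statement holds if $A$ has an essential ideal which is separable or of type I.
\end{thm}

\begin{proof}
The first condition is sufficient by Theorem \ref{structure}. For its necessity, let
$R$ be periodic and let $I'$ be a nonzero ideal of $RBR$ with $I' \cap R = 0$. The
ideal $I = B I' B$ satisfies $I \cap RBR = I'$, since $RBR$ is hereditary. Let $H$ be
the ideal generated by $I \cap B_0$. It is gauge invariant, so
$\Phi (RHR) \subseteq I' \cap R = 0$, and hence $HR = 0$. As $H \subseteq BRB$, this
forces $H = 0$. So $B \to B/I$ is admissible and is not faithful.

If $A$ has an essential ideal which is separable or of type I, then so does each
nonzero ideal $R$ of $A$. If $R$ is periodic, then by (a) it does not detect ideals in
$R \rtimes_{RX} \Z$.
\end{proof}

\subsection{Simplicity} \label{AppS}

Following \cite{cko}, a correspondence $X$ is {\em $J_X$-acyclic} if there is no
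nonzero ideal $R \subseteq J_X$ such that $\Theta (R) \subseteq R$ and
$(RX)^{\otimes n} \cong R$ as correspondences for some $n \ge 1$. The gauge invariant
ideals of $\OO_X$ are described in terms of ideals of $A$ in \cite{k2}. So both
conditions in the next theorem are conditions on $X$. For earlier criteria see
\cite[Theorem 3.9]{sch}, \cite[\S 9.2]{cko} and \cite[Theorem 4.3]{et}.

\begin{thm}
Let $X$ be any $C^*$-correspondence over a nonzero $C^*$-algebra $A$. Then $\OO_X$ is
simple if and only if it has no nontrivial gauge invariant ideals and $X$ is
$J_X$-acyclic.
\end{thm}

\begin{proof}
Write $B = \OO_X$. Suppose that $R$ and $n$ witness the failure of acyclicity, and
put $Y = RX$. As $\Theta (R) \subseteq R$ and $R \subseteq K_1$, we have $Y = YR$ and
\[
R \subseteq YY^* \subseteq Y^2 Y^{2*} \subseteq \cdots .
\]
The isomorphism $Y^n \cong R$ shows that the left action maps $R$ onto
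$\mathcal{K} (Y^n)$, so $Y^n Y^{n*} = R$ and therefore $YY^* = R$. It also gives
$R = \Theta^n (R) \subseteq \Theta (R)$, so $Y^* Y = R$. Thus $R$ is reversible. By
(b) the hereditary subalgebra $RBR$ is not simple, and so neither is $B$. Hence the two
conditions are necessary.

Now suppose that $B$ has no nontrivial gauge invariant ideals, but has a nonzero proper
ideal $I$. The ideal generated by $I \cap B_0$ is gauge invariant and proper, so
$I \cap B_0 = 0$. By Theorem \ref{structure} there is a periodic ideal $R$ such that
$I \cap RBR \ne 0$. This ideal of $RBR$ misses $R$, so $RBR$ is not simple. Every gauge
invariant ideal of $RBR$ is the intersection of $RBR$ with the gauge invariant ideal of
$B$ which it generates, and is therefore trivial. By (b), $(RX)^{\otimes n} \cong R$ for
some $n \ge 1$. Since $R \subseteq J_X$ and $\Theta (R) = R$, it follows that $X$ is not
$J_X$-acyclic.
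\end{proof}

\end{document}
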